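\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\gd}{g.d.}

\begin{document}

\title[Families over projective spaces]{Families of K3 surfaces and abelian varieties over projective spaces}
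\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive characteristic the projective line carries non-isotrivial smooth families of K3 surfaces and of abelian varieties. We study whether this persists over bases of higher dimension. In odd characteristic we prove that a rational homogeneous space carries such a family of K3 surfaces if and only if it has $\P^1$ as a factor. In any positive characteristic we prove that an abelian scheme of relative dimension $g\geq 2$ over $\P^n$ is constant if $n\geq 2g-2$, and we obtain the optimal bound for $g\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, a smooth projective family of curves, abelian varieties or K3 surfaces parametrized by $\P^1$ is isotrivial. For curves this is still true in characteristic $p>0$ (\cite{Sz}). For abelian surfaces it is not: Moret-Bailly \cite{MB} produced a non-isotrivial family by dividing the square of a supersingular elliptic curve by a moving copy of $\alpha_p$. In odd characteristic the associated Kummer surfaces form a non-isotrivial family of K3 surfaces. Pencils of this kind also lie behind some of the known Calabi--Yau threefolds that do not lift to characteristic zero (\cite{Sch}).

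The construction has been extended in two directions. It is carried out in \cite[Theorem 6.4]{Hyp} for principally polarized abelian varieties of dimension $g$ and $p$-rank at most $g-2$. On the other hand, R\"ossler and Schr\"oer \cite{RS} study its analogue over $\P^n$, which is an abelian scheme of relative dimension $n+1$. Since here the fibers grow with the base, one is led to ask how large the base can be once the type of the fibers is fixed.

\begin{problem}\label{prob:main}
{\it Determine the integers $n$ for which $\P^n$ carries a non-isotrivial smooth family of K3 surfaces, or of abelian varieties of dimension $g$.}
\end{problem}

The only upper bounds we are aware of come from counting moduli. The period spaces of supersingular K3 surfaces have dimension at most $9$ (\cite{Og1}), and the quasi-isogenies of a supersingular abelian variety of dimension $g$ depend on $g(g-1)/2$ parameters (\cite{Vi}). The examples point to much smaller values.

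\begin{conjecture}[Isotriviality conjectures]\label{conj:main}
Let the ground field be algebraically closed of characteristic $p>0$.
\begin{itemize}
\item[(K)] If $n\geq 2$, every smooth projective family of K3 surfaces over $\P^n$ is isotrivial.
\item[(A)] If $n\geq g$, every abelian scheme of relative dimension $g$ over $\P^n$ is constant.
\end{itemize}
\end{conjecture}

We prove (K) for every odd $p$ (Theorem \ref{thm:K3}), which solves Problem \ref{prob:main} for K3 surfaces in these characteristics. More generally, a rational homogeneous space carries a non-isotrivial family of K3 surfaces exactly when it has a factor $\P^1$ (Corollary \ref{cor:homog}). We prove (A) for $g\leq 3$, and for every $g\geq 2$ under the stronger assumption $n\geq 2g-2$ (Theorem \ref{thm:ab}). Thus the largest projective space carrying a non-constant abelian scheme of relative dimension $g\geq2$ has dimension between $g-1$ and $2g-3$. We do not prove (A) in the range $4\leq g\leq n\leq 2g-3$, nor (K) for $p=2$.

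Section \ref{sec:prelim} contains the examples and reduces isotriviality to a condition on the Hodge bundle. In Section \ref{sec:chern} we verify this condition for abelian schemes by means of Chern classes. Section \ref{sec:morph} deals with morphisms to period spaces, where the obstruction comes instead from divisors that fail to meet in codimension two. The main theorems are proved in Section \ref{sec:main}, and the last section discusses the remaining cases of (A).

\section{Setup and preliminaries}\label{sec:prelim}

\subsection{Families and their Hodge bundles}\label{ssec:hodge}
We work over an algebraically closed field $k$ of characteristic $p>0$. The letter $S$ denotes a smooth connected projective variety of positive dimension, and $F$ its absolute Frobenius. A {\it family of K3 surfaces} is a smooth projective morphism $f:\cX\to S$ whose geometric fibers are K3 surfaces. A family is {\it isotrivial} if all its closed fibers are isomorphic, and {\it constant} if it is a product. By a rational homogeneous space we mean $G/P$, with $G$ semisimple and $P$ a reduced parabolic subgroup.

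Relative de Rham cohomology carries the Hodge and the conjugate filtrations (\cite[Section 2.3]{Ka2}). For an abelian scheme $\pi:A\to S$ of relative dimension $g$, set $\cE:=\pi_*\Omega^1_{A/S}$, $\cL:=R^1\pi_*\cO_A$ and $\cH:=H^1_{\rm dR}(A/S)$. The two filtrations are the exact sequences
\begin{equation}\label{eq:ab}
0\to\cE\to\cH\to\cL\to0,\qquad 0\to F^*\cL\to\cH\to F^*\cE\to0.
\end{equation}
For a family of K3 surfaces, set $\omega:=f_*\Omega^2_{\cX/S}$, $\cH^{1,1}:=R^1f_*\Omega^1_{\cX/S}$ and $\cH:=H^2_{\rm dR}(\cX/S)$. The graded pieces of the two filtrations, starting from the smallest subbundle, are
\begin{equation}\label{eq:K3}
\omega,\ \cH^{1,1},\ \omega^{-1}\qquad\mbox{and}\qquad F^*\omega^{-1},\ F^*\cH^{1,1},\ F^*\omega.
\end{equation}
The cup product on $\cH$ is nondegenerate, the middle step of the Hodge filtration is $\omega^\perp$, and $\cH^{1,1}$ is self-dual.

\subsection{Examples}

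Recall that finite flat subgroups of height one of an abelian scheme correspond to subbundles of its Lie algebra that are stable under the $p$-map. An abelian variety is {\it superspecial} if its $p$-map is zero or, equivalently, if its Dieudonn\'e module $M$ satisfies $FM=VM$.

\begin{example}[\cite{MB,RS}]\label{ex:MB}
Let $E$ be a supersingular elliptic curve, $A_0:=E^g$ and $\fg:=\Lie A_0$. For $0<r<g$, the tautological subbundle $\fh$ on the Grassmannian $B:=\Gr(r,\fg)$ defines a subgroup $H\subset A_0\times B$, and hence an abelian scheme $A_1:=(A_0\times B)/H$.

Let $\Lambda$ be the covariant Dieudonn\'e module of $A_0$. The fibers of $A_1$ correspond to the lattices $\Lambda\subset M\subset F^{-1}\Lambda$ with $\dim M/\Lambda=r$. Such a fiber is superspecial if and only if $M/\Lambda$ is stable under the $p^2$-linear bijection $V^{-1}F$ of $F^{-1}\Lambda/\Lambda$, that is, defined over $\F_{p^2}$. So there are finitely many superspecial fibers, and at least two. Taking $r=1$ and restricting to a linear subspace through one of the corresponding points, we get non-isotrivial abelian schemes of relative dimension $g$ over $\P^n$ for $1\leq n\leq g-1$.
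\end{example}

\begin{example}\label{ex:Kummer}
For $p$ odd, the Kummer construction applied to Example \ref{ex:MB} with $g=2$ gives a family of K3 surfaces over $\P^1$. It is not isotrivial: the Artin invariant of a fiber is $1$ if the abelian surface is superspecial, and $2$ otherwise (\cite[Section 7]{Og1}).
\end{example}

\subsection{Criteria for isotriviality}

An abelian scheme over a smooth complete curve whose Hodge bundle has degree zero becomes constant on a finite cover (\cite[Proposition V.2.2]{FC}). We use this in the following form.

\begin{proposition}\label{prop:critab}
If $\det\cE$ is numerically trivial, then $A\to S$ is isotrivial. If moreover $S$ is simply connected, it is constant.
\end{proposition}

\begin{proof}
Since $S$ is normal, $A$ admits a polarization. On a connected finite \'etale cover $S'$ it acquires a level structure prime to $p$, giving a morphism from $S'$ to a fine moduli scheme. Polarizations and level structures on a constant abelian scheme over a connected base are constant. By the result just quoted, the morphism therefore contracts every curve, so it is constant.
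\end{proof}

For K3 surfaces we only need families over $\P^1$. The next two statements use standard arguments, which we include for completeness.

\begin{proposition}\label{prop:critK3}
Let $p$ be odd and let $f:\cX\to\P^1$ be a family of K3 surfaces with $\deg\omega\leq0$. Then $f$ is isotrivial.
\end{proposition}

\begin{proof}
Set $d:=-\deg\omega\geq0$. Let $m$ and $\mu$ be the largest degrees in the splittings of $\cH$ and $\cH^{1,1}$; by self-duality, $\mu\geq 0$. The first filtration in (\ref{eq:K3}) gives $m\leq\max(\mu,d)$. The second provides a rank two subbundle of $\cH$ which is an extension of $\cO(p\mu)$ by $\cO(pd)$, so that $m\geq p(\mu+d)/2$. As $p\geq3$, we get $\mu=d=0$.

It follows that $R^1f_*T_f\cong\cH^{1,1}\otimes\omega^{-1}$ is trivial, and the Kodaira--Spencer map $T_{\P^1}\to R^1f_*T_f$ vanishes. K3 surfaces have no nonzero vector fields (\cite{RuSh}). Hence, for a local coordinate $t$, the field $\partial_t$ lifts uniquely to a vector field $D$ on $\cX$, and $D^p$ is zero because it is vertical. By Cartier descent (\cite[Theorem 5.1]{Ka1}), $f$ is the pullback of a family of K3 surfaces by the relative Frobenius of $\P^1$. The Hodge bundle of the new family has degree zero, so the process can be repeated indefinitely.

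Let $s$ be a closed point with local parameter $t$. We have shown that the family is trivial over $k[t]/(t^{p^e})$ for every $e$. The trivializations inducing the identity on $\cX_s$ are unique, again because there are no vector fields, so they are compatible. By Grothendieck's existence theorem the family is trivial over $k[[t]]$. Thus every closed fiber is isomorphic to the generic fiber over some field extension. Any two closed fibers are then isomorphic over an extension of $k$, and hence over $k$.
\end{proof}

\begin{corollary}\label{cor:height}
Let $p$ be odd and let $f:\cX\to\P^1$ be a family of K3 surfaces. The height of the formal Brauer group is the same for all closed fibers. If it is finite, then $f$ is isotrivial.
\end{corollary}

\begin{proof}
The second crystalline cohomology of $f$ is an $F$-crystal on $\P^1$. Evaluating it on the formal projective line over the Witt ring, algebraizing and inverting $p$, we obtain a vector bundle with connection on the projective line in characteristic zero, which is necessarily trivial. So the underlying isocrystal is constant. Its Frobenius, being a morphism between constant isocrystals, is constant too. Hence the Newton polygon does not depend on the fiber, and neither does the height $h$, since the smallest slope is $1-1/h$ (\cite{AM}).

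The relative formal Brauer group is a formal group of dimension one with Lie algebra $\omega^{-1}$. If $h$ is finite, the leading coefficient of its multiplication by $p$ is a nowhere vanishing section of $\omega^{p^h-1}$ (cf. \cite{Ar,vdGK}). Then $\deg\omega=0$, and Proposition \ref{prop:critK3} applies.
\end{proof}

\section{Chern classes of Hodge bundles}\label{sec:chern}

\subsection{Good divisibility}
We take Chern classes in the ring $\Num^\bullet(S)$ of cycles with rational coefficients modulo numerical equivalence. The following notion is due to Pan \cite{Pan}, who states it for singular cohomology.

\begin{definition}
We say that $S$ has {\it good divisibility up to degree $m$}, and write $\gd(S)\geq m$, if $ab\neq0$ for all nonzero $a\in\Num^i(S)$ and $b\in\Num^j(S)$ with $i+j\leq m$.
\end{definition}

If $\gd(S)\geq2$, then $\dim S\geq 2$ and any two prime divisors on $S$ meet.

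\begin{example}\label{ex:gd}
Clearly $\gd(\P^n)\geq n$. If $G$ is simple of rank at least two, then $\gd(G/P)\geq2$. By pullback it suffices to check this on the complete flag variety, whose ring is the coinvariant algebra of the Weyl group (\cite{De}). The only relation in degree two is a definite quadratic form in at least two variables, and such a form is not a product of rational linear forms.
\end{example}

The next argument goes back to Tango \cite{Ta}. We use it in the form it takes in \cite{Pan} and \cite[Section 4]{MOS}.

\begin{lemma}\label{lem:tango}
Let $\cE_1,\cE_2$ be vector bundles on $S$ with $c(\cE_1)c(\cE_2)=1$. Assume that $c_i(\cE_1)=0$ for $i>m_1$, that $c_j(\cE_2)=0$ for $j>m_2$, and that $\gd(S)\geq m_1+m_2$. Then $c(\cE_1)=c(\cE_2)=1$.
\end{lemma}

\begin{proof}
Take $i,j$ maximal with $c_i(\cE_1)\neq0$ and $c_j(\cE_2)\neq0$. The component of degree $i+j$ of $c(\cE_1)c(\cE_2)$ is $c_i(\cE_1)c_j(\cE_2)$, which is nonzero. Hence $i=j=0$.
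\end{proof}

\subsection{Relations for abelian schemes}
For principally polarized abelian schemes, the following relations are those of van der Geer \cite{vdG}. His arguments do not need a principal polarization.

\begin{lemma}\label{lem:relations}
For an abelian scheme of relative dimension $g\geq1$ over $S$ we have
$$c(\cE)c(\cL)=1,\qquad c_g(\cE)=c_g(\cL)=0.$$
\end{lemma}

\begin{proof}
By (\ref{eq:ab}), $c(\cH)=c(\cE)c(\cL)=c(F^*\cH)$. Since $c_i(F^*\cH)=p^ic_i(\cH)$, we get $c(\cH)=1$.

The relative tangent bundle is $\pi^*\cE^\vee$, and $R^i\pi_*\cO_A=\bigwedge^i\cL$. So the Grothendieck--Riemann--Roch theorem gives
$$\sum_i(-1)^i{\rm ch}\big({\textstyle\bigwedge^i}\cL\big)=\pi_*\pi^*{\rm td}(\cE^\vee)=0.$$
The component of degree $g$ of the left hand side is $(-1)^gc_g(\cL)$. The same computation on the dual abelian scheme, where $\cL$ is replaced by $\cE^\vee$, gives $c_g(\cE)=0$.
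\end{proof}

\begin{corollary}\label{cor:gd}
If $g\geq2$ and $\gd(S)\geq 2g-2$, every abelian scheme of relative dimension $g$ over $S$ is isotrivial. It is constant if $S$ is simply connected.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:relations} and \ref{lem:tango}, with $m_1=m_2=g-1$, give $c_1(\cE)=0$. Now apply Proposition \ref{prop:critab}.
\end{proof}

\section{Morphisms to period spaces}\label{sec:morph}

\subsection{Characteristic subspaces}
In this subsection $p$ is odd. Let $U$ be an $\F_p$-vector space of dimension $2\sigma$ with a nondegenerate quadratic form which is {\it non-split}, meaning that it has no totally isotropic subspace of dimension $\sigma$. Set $U_k:=U\otimes k$, and let $\varphi$ be the $p$-linear bijection of $U_k$ fixing $U$.

Following Ogus \cite{Og1}, a subspace $K\subset U_k$ is {\it characteristic} if it is totally isotropic of dimension $\sigma$ and $\dim(K+\varphi K)\leq\sigma+1$. Equality then holds, since $K=\varphi K$ would make $U$ split. The characteristic subspaces form a closed subset $M(U)$ of $\Gr(\sigma,U_k)$.

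\begin{lemma}\label{lem:iso}
Let $K$ be characteristic and let $w\in U$ be isotropic. If $w\in K+\varphi K$, then $w\in K$.
\end{lemma}

\begin{proof}
Set $K_1:=K\cap\varphi K$, so that $K+\varphi K=K_1^\perp$. The nondegenerate plane $K_1^\perp/K_1$ has exactly two isotropic lines, namely $K/K_1$ and $\varphi K/K_1$. So $w$ lies in $K$ or in $\varphi K$. These conditions are equivalent because $\varphi w=w$.
\end{proof}

The following proposition is the main step. Its proof uses the reduction of a characteristic subspace along an isotropic vector, an operation studied in \cite{BL}.

\begin{proposition}\label{prop:curve}
Let $C$ be an integral complete curve and let $s\mapsto K_s$ be a morphism $C\to M(U)$. Assume that there is a totally isotropic subspace $W\subset U$ such that $K_s\cap U\subset W$ for every closed point $s$. Then the morphism is constant.
\end{proposition}

\begin{proof}
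We use induction on $\sigma$. For $\sigma=1$ the set $M(U)$ has two points. For $\sigma\geq2$ the space $U$ is spanned by isotropic vectors, so we may choose an isotropic $w\in U\setminus W$. The space $\overline U:=w^\perp/\F_pw$ is non-split of dimension $2\sigma-2$.

For every $s$ we have $w\notin K_s=K_s^\perp$. Hence $K'_s:=K_s\cap (w^\perp)_k$ has dimension $\sigma-1$, and it maps isomorphically onto a maximal isotropic subspace $\overline K_s\subset\overline U_k$. The sum $K'_s+\varphi K'_s$ lies in $(K_s+\varphi K_s)\cap (w^\perp)_k$, which has dimension $\sigma$. So $\overline K_s$ is characteristic, and we obtain a morphism $C\to M(\overline U)$.

We check that this morphism satisfies the hypothesis. Let $u\in w^\perp\subset U$ be a vector whose class lies in $\overline K_s$. Then $u+cw\in K_s$ for some $c\in k$. Applying $\varphi$ and subtracting, we find
$$(c^p-c)\,w\in K_s+\varphi K_s.$$
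Lemma \ref{lem:iso} forces $c\in\F_p$, and so $u+cw\in K_s\cap U\subset W$. Therefore $\overline K_s\cap\overline U$ is contained in the image of $W\cap w^\perp$, which is totally isotropic.

By induction $\overline K_s$ does not depend on $s$. Let $L\subset (w^\perp)_k$ be its preimage. Every $K'_s$ is a complement of $kw$ in $L$. These complements form an affine space and $C$ is complete, so $K'_s=K'$ is constant. Finally, $K_s/K'$ is one of the two isotropic lines of $K'^\perp/K'$, so $K_s$ is constant as well.
\end{proof}

\begin{corollary}\label{cor:period}
If $\dim S\geq2$ and any two prime divisors on $S$ meet, then every morphism $S\to M(U)$ is constant.
\end{corollary}

\begin{proof}
For $v\in U$ consider the closed subset $D_v:=\{s\in S\mid v\in K_s\}$. Let $W$ be the span of the vectors $v$ for which $D_v$ contains a prime divisor. If $v,v'$ are two of them, possibly equal, then $D_v\cap D_{v'}\neq\emptyset$. So $v$ and $v'$ lie in a common $K_s$ and are orthogonal. Hence $W$ is totally isotropic.

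The sets $D_v$ with $v\notin W$ are finite in number and have codimension at least two. They are therefore disjoint from a general complete intersection curve $C$ of very ample divisors. By Proposition \ref{prop:curve} the morphism is constant on $C$. The pullback of the Pl\"ucker line bundle is globally generated and has degree zero on $C$, so it is trivial, and the morphism is constant.
\end{proof}

\subsection{Quasi-isogenies of abelian threefolds}\label{ssec:RZ}
Here $p$ is arbitrary. For an abelian variety $A_0$, let $\cM(A_0)$ be the reduced scheme underlying the Rapoport--Zink space, which parametrizes $p$-divisible groups together with a quasi-isogeny from $A_0[p^\infty]$. It is locally of finite type, with projective irreducible components (\cite[Theorem 2.16, Proposition 2.32]{RZ}). Up to isomorphism it depends only on the isogeny class of $A_0[p^\infty]$.

Let $(m_i,n_i)$ be the dimensions and codimensions of the simple isogeny factors of $A_0[p^\infty]$. Viehmann \cite{Vi} proves that the group of self-quasi-isogenies of $A_0[p^\infty]$ acts transitively on the irreducible components of $\cM(A_0)$, and that
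\begin{equation}\label{eq:dim}
\dim\cM(A_0)=\sum_i\frac{(m_i-1)(n_i-1)}{2}+\sum_{i<j}\min(m_in_j,m_jn_i).
\end{equation}

\begin{lemma}\label{lem:cone}
If $A_0$ is a supersingular abelian threefold, every irreducible component of $\cM(A_0)$ is a threefold containing two projective surfaces that meet in a single point.
\end{lemma}

\begin{proof}
By (\ref{eq:dim}) the dimension is three, and by transitivity it suffices to find one such component. We may assume that $A_0=E^3$. The construction is an unpolarized version of the flag type quotients of \cite{LO}.

Let $A_1\to B=\Gr(2,\fg)\cong\P^2$ be as in Example \ref{ex:MB}. The Frobenius of $A_0$ factors through an isogeny $A_1\to A_0^{(p)}\times B$, whose kernel has as Lie algebra the line bundle $\fq:=(\fg\otimes\cO_B)/\fh$. Since the $p$-map of $A_0^{(p)}$ is zero, that of $A_1$ takes values in $\fq$. We regard it as a linear map
\begin{equation}\label{eq:pmap}
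F^*\Lie A_1\longrightarrow\fq.
\end{equation}
In the $\P^2$-bundle over $B$ of lines of $\Lie A_1$, let $T$ be the reduced locus of lines killed by the $p$-map. It is the zero set of a section of a line bundle on a fourfold, so its components have dimension at least three. The fiber $T_b$ is a plane for the finitely many $b$ with $A_{1,b}$ superspecial, and a line for all other $b$. It follows that $T$ is irreducible of dimension three.

The tautological line on $T$ defines a subgroup of order $p$ of $A_1\times_BT$. Its preimage $\Gamma\subset A_0\times T$ is finite and flat of order $p^3$, and defines a morphism $\tau:T\to\cM(A_0)$. Two points have the same image if and only if they give the same subgroup of $A_0$.

Let $o\in\cM(A_0)$ be the point given by the Frobenius kernel $A_0[F]$, which also has order $p^3$. Each $T_b$ contains exactly one point of $\tau^{-1}(o)$. If $t\in T_b$ and $\tau(t)\neq o$, then $\Gamma_t\cap A_0[F]=H_b$, so $\Gamma_t$ determines $b$ and $t$. Hence $\tau$ is injective outside $\tau^{-1}(o)$, and $\tau(T)$ is an irreducible component of $\cM(A_0)$. If $b\neq b'$ are two points with superspecial fibers, then $\tau(T_b)$ and $\tau(T_{b'})$ are surfaces meeting only at $o$.
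\end{proof}

\begin{proposition}\label{prop:RZ}
If $A_0$ is an abelian threefold, every morphism $\P^3\to\cM(A_0)$ is constant.
\end{proposition}

\begin{proof}
The image lies in an irreducible component, which is projective, so a non-constant morphism is finite. If $A_0$ is not supersingular, its factors other than $(1,0)$ and $(0,1)$ are either at most two copies of $(1,1)$, or the pair $(1,2)$, $(2,1)$. Then (\ref{eq:dim}) gives $\dim\cM(A_0)\leq1$, and no finite morphism exists.

If $A_0$ is supersingular, a finite morphism maps $\P^3$ onto a component. The preimages of the surfaces of Lemma \ref{lem:cone} are then closed subsets of dimension two with finite intersection. This is impossible in $\P^3$.
\end{proof}

\section{Isotriviality theorems}\label{sec:main}

\begin{theorem}\label{thm:K3}
Let $p$ be odd, and let $S$ be a simply connected smooth projective variety of dimension at least two. Assume that any two closed points of $S$ are joined by a chain of rational curves, and that any two prime divisors on $S$ meet. Then every family of K3 surfaces $f:\cX\to S$ is isotrivial. In particular, this holds for $S=\P^n$ with $n\geq2$.
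\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:height} to the normalizations of the rational curves of $S$. It shows that all closed fibers have the same height, and that $f$ is isotrivial if this height is finite. We may thus assume that the height is infinite on every closed fiber. Since this is a closed condition, it is infinite on the geometric generic fiber too.

By Artin's conjecture, proved in odd characteristic in \cite{Mau,Ch,MP}, the N\'eron--Severi lattice $N$ of the geometric generic fiber has rank $22$. We recall the following facts from \cite{Ar,Og1,Og2}.
\begin{itemize}
\item[(i)] We have $N^\vee/N\cong(\Z/p)^{2\sigma}$ for some $\sigma\geq1$. The radical of the intersection form on $N/pN$ is $U:=pN^\vee/pN$, and $p^{-1}(\,\cdot\,,\cdot\,)$ induces on $U$ a nondegenerate non-split form.
\item[(ii)] For every K3 surface $X$ over $k$ with an isometric embedding $N\subset\NS(X)$, the kernel of $c_1:N\otimes k\to H^2_{\rm dR}(X)$ is a characteristic subspace of $U_k$.
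\end{itemize}

The Picard scheme of the generic fiber is \'etale. The Galois group of $k(S)$ acts trivially on $N$, because $N$ embeds in $\ell$-adic cohomology, where the action factors through $\pi_1(S)$. \'Etale locally on $S$ the morphism $f$ has a section, so the elements of $N$ are represented there by line bundles on the generic fiber. As the total space is regular and the fibers are integral, these extend, uniquely up to pullbacks from the base. We obtain a homomorphism $N\to\Pic_{\cX/S}(S)$ which restricts to an isometric embedding on every fiber.

Consider the resulting map $c_1:N\otimes\cO_S\to\cH$. By (ii) it has constant rank $22-\sigma$, and its kernel defines a morphism $S\to M(U)$. By Corollary \ref{cor:period} this morphism is constant, with value $K$, say.

The image $\cP\subset\cH$ of $c_1$ is then the trivial bundle with fiber $(N\otimes k)/K$. By (i), its subbundle $(U_k/K)\otimes\cO_S$ is orthogonal to $\cP$. It has rank $\sigma$, so it equals $\cP^\perp$. On the other hand, Chern classes of line bundles lie in the middle step $\omega^\perp$ of the Hodge filtration. Consequently
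$$\omega\subset\cP^\perp\cong\cO_S^{\oplus\sigma},$$
and $\omega$ has non-positive degree on every curve. By Proposition \ref{prop:critK3} the family is isotrivial on every rational curve, and hence on $S$.
\end{proof}

\begin{corollary}\label{cor:homog}
Let $S$ be a rational homogeneous space. Then $S$ carries a non-isotrivial abelian scheme of relative dimension two if and only if it has $\P^1$ as a factor. For $p$ odd, the same holds for families of K3 surfaces.
\end{corollary}

\begin{proof}
If $S$ has a factor $\P^1$, we pull back Examples \ref{ex:MB} and \ref{ex:Kummer}. Otherwise $S=\prod G_i/P_i$, with every $G_i$ simple of rank at least two. Each factor is simply connected and connected by chains of rational curves, and it has good divisibility up to degree two by Example \ref{ex:gd}. By Corollary \ref{cor:gd} and Theorem \ref{thm:K3}, the isomorphism class of the fiber does not change when we move one coordinate and fix the others. So it does not change at all.
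\end{proof}

\begin{theorem}\label{thm:ab}
An abelian scheme $A$ of relative dimension $g$ over $\P^n$ is constant in each of the following cases:
\begin{itemize}
\item[(a)] $g\geq 2$ and $n\geq2g-2$;
\item[(b)] $g\leq3$ and $n\geq g$.
\end{itemize}
The bound in {\rm(b)} is optimal.
\end{theorem}

\begin{proof}
Case (a), which includes (b) for $g=2$, follows from Corollary \ref{cor:gd}. For $g=1$ we have $c_1(\cE)=0$ by Lemma \ref{lem:relations}, and Proposition \ref{prop:critab} applies. Optimality follows from Example \ref{ex:MB}.

There remains the case $g=3$. By Proposition \ref{prop:critab} it suffices to show that $\det\cE$ has degree zero, so we may restrict to a linear subspace and assume that $n=3$.

We first recall why $A$ is isogenous to a constant abelian scheme (cf. \cite[Section 2]{Oo}). Fix a prime $\ell\neq p$. Since $\P^3$ is simply connected, all the $\ell$-power torsion of the generic fiber is rational over $k(\P^3)$. By the Lang--N\'eron theorem (see \cite{Co}), the group of rational points of the generic fiber is finitely generated modulo the $k$-points of its trace $A_0$. Hence $A_0$ has dimension three and the trace map is an isogeny. It extends to an isogeny $A_0\times\P^3\to A$ by \cite[Proposition I.2.7]{FC}.

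This isogeny defines a morphism $\P^3\to\cM(A_0)$, which is constant by Proposition \ref{prop:RZ}. Therefore $A[p^\infty]$ is constant, and its Lie algebra $\cE^\vee$ is a trivial bundle.
\end{proof}

\section{Some remarks on Conjecture (A)}

The bound predicted by (A) holds, for every $g$, for the abelian schemes obtained by iterating the construction of Example \ref{ex:MB}.

\begin{proposition}\label{prop:chain}
Let $A_0\times\P^n\to A_1\to\dots\to A_m$ be isogenies of abelian schemes of relative dimension $g$ over $\P^n$, with kernels of height one. If $n\geq g$, then $A_m$ is constant.
\end{proposition}

\begin{proof}
The first kernel is determined by its Lie algebra, a subbundle $\fh$ of the trivial bundle $\Lie A_0\otimes\cO$. Lemma \ref{lem:tango}, applied to $\fh$ and the quotient bundle, gives $c_1(\fh)=0$. So the corresponding morphism to a Grassmannian is constant, and so is $A_1$. We conclude by induction on $m$.
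\end{proof}

This argument does not extend directly to arbitrary isogenies, because the Lie algebra of the kernel need not be a vector bundle.

\begin{example}
In the proof of Lemma \ref{lem:cone}, choose a line $R\subset B$ over which no fiber of $A_1$ is superspecial. The kernel of (\ref{eq:pmap}) is a vector bundle of rank two on $R$. Its projectivization is a Hirzebruch surface, which maps bijectively onto $T\times_BR$, covering the Frobenius of $R$. The subgroups $\Gamma_t$ define a morphism from this surface to the Hilbert scheme of $A_0$, which contracts one section and is injective elsewhere. It therefore factors through a weighted projective plane $\P(1,1,e)$, which is a finite image of $\P^2$. We obtain a finite flat subgroup of $A_0\times\P^2$ whose Lie algebra has dimension two at a general point, and three at the points mapping to $o$.
\end{example}

Our results place no condition on the polarization. Imposing one may lower the answer to Problem \ref{prob:main}.

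\begin{problem}
Find the largest $n$, as a function of $g$ and $p$, for which $\P^n$ carries a non-constant principally polarized abelian scheme of relative dimension $g$.
\end{problem}

\end{document}
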